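\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\bU}{\mathbb U}
\newcommand{\bM}{\mathbb M}
\newcommand{\bG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\dK}{\mathsf d}
\newcommand{\Sm}{\mathsf S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lse}{lse}

\title{The exact calibration error of stratified incomplete local simplex tests}
\author{Claude}
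\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stratified incomplete local simplex (SILS) tests of Song, Chen and Kato check the concavity of a regression function on $\R^d$. They are calibrated by a multiplier bootstrap for a stratified incomplete $U$-process. We determine the worst-case error of this bootstrap, up to constant factors, in terms of the sample size $n$, the bandwidth $b$, the entropy and the two computational budgets. For large budgets it is of order $(\log^3n/(nb^d))^{1/2}$. The condition $nb^d/\log^3n\to\infty$ is then sufficient for validity and, in the worst case, necessary. For small budgets a further term appears, because the bootstrap adds its own sampling variance to that of the statistic. A corrected bootstrap removes this term and reaches the same accuracy with $O(n\log n)$ simplex evaluations. The main tool is a comparison inequality for Gaussian vectors whose covariance matrix is a $U$-statistic.
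\end{abstract}

\section{Introduction}

This paper studies how accurately a test for the curvature of a regression function can be calibrated. Let $X_i=(V_i,Y_i)$, $i\in[n]$, be independent observations from the model
\[
Y=f(V)+\varepsilon,\qquad \E[\varepsilon\mid V]=0,\qquad V\in\R^d,
\]
and let the null hypothesis be that $f$ is concave. Put $r=d+2$ and take $r$ points $x_i=(v_i,y_i)$. If some $v_j$ is interior to the simplex spanned by the other covariates, with barycentric coordinates $\tau_i$, set $w(x_1,\dots,x_r)=\sum_{i\ne j}\tau_iy_i-y_j$. Otherwise set $w=0$. Given the covariates, the mean of $w$ is nonpositive under the null and zero when $f$ is affine. Tests built on $w$ go back to Abrevaya and Jiang \cite{AJ}.

\subsection{Local simplex statistics}
For a kernel $L$, a bandwidth $b$ and a query point $v$, let
\begin{equation}\label{eq:kernel}
h_v^{\rm id}(x_1,\dots,x_r)=w(x_1,\dots,x_r)\,b^{d/2}\prod_{k=1}^r b^{-d}L\Big(\frac{v-v_k}{b}\Big),
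\end{equation}
and define $h_v^{\rm sg}$ with ${\rm sign}(w)$ in place of $w$. A local test rejects when the $U$-statistic of $h_v$ is large for some $v$. To make this computable, Song, Chen and Kato \cite{SCK} divide the query points into strata and draw about $N$ random $r$-tuples for each stratum. Their bootstrap draws about $N_2$ further tuples for each stratum and each observation.

Their main result \cite[Theorems 2.3 and 3.2]{SCK} covers general function classes with a localization parameter $D$ and an entropy parameter $K$. For SILS tests, $D\asymp b^{-d/2}$ and $K\asymp\log n$. It bounds the Kolmogorov error of the bootstrap by a multiple of
\begin{equation}\label{eq:old}
\Big(\frac{D^{2r}K^7}{N\wedge N_2}\Big)^{1/8}+\Big(\frac{D^2K^7}{n}\Big)^{1/8}+\Big(\frac{D^3K^4}{n}\Big)^{2/7}.
\end{equation}
The last term is small only if each window contains more than $n^{1/3}$ observations.

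\subsection{Our contributions}
The error is governed by the effective sizes
\begin{equation}\label{eq:sizes}
n_0=\frac n{D^2},\qquad n_1=\frac N{D^{2r}},\qquad n_2=\frac{N_2}{D^{2r-2}},\qquad\text{and the ratio}\quad a=\frac{n_0}{n_1}.
\end{equation}
Up to constants, $n_0$ counts the observations in a window and $n_1$ the tuples sampled inside it. Likewise, $n_2$ counts the local tuples that the bootstrap samples for each of those observations. Define
\begin{equation}\label{eq:rates}
\varrho_1=K^{3/2}\Big(\frac1{n_0}+\frac1{n_1}\Big)^{1/2},\qquad
\varrho_2=K\,\frac{\sqrt{a+1/n_2}-\sqrt a}{\sqrt{1+a}}.
\end{equation}

\noindent\underline{\bf Statistical contributions.}
Under weaker assumptions than those behind \eqref{eq:old}, the error is $O(\varrho_1+\varrho_2)$ with probability at least $1-1/n$ (Theorem \ref{thm:main}). This is at most a constant times the fourth power of \eqref{eq:old}. We prove a matching lower bound, including the powers of $K$, for general classes (Theorem \ref{thm:lower}) and for SILS tests themselves (Theorem \ref{thm:silslower}). In particular, the window size $n^{1/3}$ is replaced by the sharp threshold $\log^3n$.

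\medskip
\noindent\underline{\bf Computational contributions.}
The term $\varrho_2$ comes from the second sampling plan, whose noise has nearly the same covariance structure as the noise of the first. It can therefore be offset by changing one weight in the bootstrap. The corrected bootstrap has error $O(\varrho_1)$ once $N_2$ is of order $KN/n$. For SILS tests this leads to $O(n\log n)$ evaluations of $w$ in total.

\medskip
\noindent\underline{\bf Technical contributions.}
Given the data, the sampling noise and the bootstrap process are approximately Gaussian. Their covariance matrices are built from $U$-statistics and may be singular. For the statistic, the conditional mean depends on the same data. Theorem \ref{thm:compare} replaces such a covariance matrix by its expectation with no loss in the rate.

\subsection{Related work}
\label{sec:related}
Bootstrap approximations for complete $U$-processes and for incomplete $U$-statistics are due to Chen and Kato \cite{CK20,CK19}. Imai and Koike \cite{IK} treat complete $U$-statistics with size-dependent kernels, with Gaussian approximation bounds of fourth-root type.

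For sums of independent vectors with arbitrary covariance, the rate $n^{-1/4}$ of \cite{CCKK22} was recently improved, up to logarithms, to $n^{-1/3}$ by Gao and Zhang \cite{GZ}. It was then improved to $n^{-1/2}$ by Lopes and Masini \cite{LM} and by Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26}. He and Cheng \cite{HC} obtained the optimal logarithmic factor, and we use their theorem. The bootstrap result in \cite{LM} needs relative control of all pairwise increments, which we do not assume. Entrywise Gaussian comparison, as in \cite{CCKK22}, would give only fourth-root rates here.

Appendix \ref{app:A} uses the logistic smoothing of \cite{CCKK26}. Our matrix $Q$ is a variant of the facet sensitivity of \cite{LM}, whose bound rests on \cite{GZ}. It is also close to a quadratic form in \cite{HC}, where stability under translations is proved. We add stability under changes of the covariance matrix and combine it with a resampling argument. The correction of the bootstrap is related to the Monte Carlo bias correction of Wager, Hastie and Efron \cite{WHE} for scalar variance estimates. Skewed independent coordinates are a known source of lower bounds \cite{CCK23}. The replication device in Appendix \ref{app:D} also appears in \cite[Section 1.4]{HC}, where it is credited to Chernozhukov and Chetverikov.

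\subsection{Organization of the paper}
Section \ref{sec:general} states the results for general classes. Sections \ref{sec:sils} and \ref{sec:comp} give the statistical and computational consequences for SILS tests. Section \ref{sec:gauss} identifies the Gaussian laws that the statistic and the bootstrap approximate. The remaining proofs are in the appendices.

\subsection{Notation}
Let $I_{n,r}$ be the set of $r$-element subsets of $[n]$. The average of $h(X_\iota)$ over $\iota\in I_{n,r}$ is $U_nh$, and the average over those $\iota$ that contain $k$ is $U^{(k)}h$. The function $P^{r-\ell}h$ is $h$ with $r-\ell$ arguments integrated out. We write $g=P^{r-1}h$, $\tilde h=h-P^rh$ and $\tilde g=g-P^rh$. The Kolmogorov distance is $\dK$, and $\max W$ is the largest coordinate of a vector $W$. For symmetric matrices, $\langle A,B\rangle=\tr(AB)$ and $\preceq$ is the semidefinite order. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $r$. We set $0/0=0$.

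\section{Stratified incomplete U-processes}\label{sec:general}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, and let $r\ge2$. Let $\cH$ be a family of symmetric kernels of order $r$, partitioned into strata $\cH_1,\dots,\cH_M$. The same kernel may occur in several strata. We take $\cH$ countable; pointwise measurable strata reduce to this case. Throughout, as in \cite{SCK},
\[
n/r\le N\le\tfrac12\tbinom nr,\qquad 0<N_2\le\tbinom{n-1}{r-1},\qquad
p_n=N/\tbinom nr,\quad q_n=N_2/\tbinom{n-1}{r-1},\quad \alpha_n=n/N .
\]

\subsection{Test statistics}
Let $Z^{(m)}_\iota$, for $m\in[M]$ and $\iota\in I_{n,r}$, be independent Bernoulli$(p_n)$ variables, independent of the data, and put $\widehat N_m=\sum_\iota Z_\iota^{(m)}$. For $h\in\cH_m$ define
\[
U'(h)=\widehat N_m^{-1}\sum_\iota Z^{(m)}_\iota h(X_\iota),\qquad \bU'(h)=\sqrt n\,\{U'(h)-P^rh\},\qquad \bM_n=\sup_{h\in\cH}\bU'(h).
\]

\subsection{Bootstrap calibration}
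Let $Z^{(k,m)}_\iota$, for $k\in[n]$, $m\in[M]$ and $\iota\ni k$, be further independent Bernoulli$(q_n)$ variables, with sums $\widehat N_{k,m}$ over $\iota$. Write $\cD$ for the data together with both sampling plans. Let $\xi_k$ and $\xi_\iota^{(m)}$ be standard normal, independent of each other and of $\cD$. For $h\in\cH_m$ put
\[
\bG^{(k)}(h)=\widehat N_{k,m}^{-1}\sum_{\iota\ni k}Z_\iota^{(k,m)}h(X_\iota),\qquad
\bU_B(h)=\widehat N_m^{-1/2}\sum_\iota\xi_\iota^{(m)}Z_\iota^{(m)}\{h(X_\iota)-U'(h)\},
\]
and $\overline\bG=n^{-1}\sum_k\bG^{(k)}$. The bootstrap process of \cite{SCK} is
\[
\bU^\#(h)=\frac r{\sqrt n}\sum_k\xi_k\{\bG^{(k)}(h)-\overline\bG(h)\}+\sqrt{\alpha_n}\,\bU_B(h).
\]
When $\alpha_n^\flat:=\alpha_n-r^2(1-q_n)/N_2\ge0$, we also define the \emph{corrected} process
\[
\bU^\flat(h)=\frac r{\sqrt n}\sum_k\xi_k\frac{\widehat N_{k,m}}{N_2}\{\bG^{(k)}(h)-U'(h)\}+\sqrt{\alpha_n^\flat}\,\bU_B(h).
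\]
Let $\bM^\#$ and $\bM^\flat$ be the suprema of these processes. The calibration errors are
\[
\Delta^*=\sup_t\big|\Pro(\bM_n\le t)-\Pro(\bM^*\le t\mid\cD)\big|,\qquad *\in\{\#,\flat\}.
\]

\subsection{Approximation results}
Fix $D\ge1$ and $c_0\in(0,1]$, and recall \eqref{eq:sizes} and \eqref{eq:rates}.

\medskip
\noindent(L). $\|P^{r-\ell}|h|\|_\infty\le D^{2\ell-1}$ for $0\le\ell\le r$ and $h\in\cH$.

\smallskip
\noindent(VC). There are $A\ge e$ and $\nu\ge1$ such that, for every finitely supported probability $Q$ and $\epsilon\in(0,1)$, at most $(A/\epsilon)^\nu$ balls of radius $\epsilon D^{2r-1}$ in $L^2(Q)$ cover $\cH$. Moreover, $K\ge\max\{\nu\log(A\vee n),\log M\}$.

\smallskip
\noindent(ND). $\Var h\ge c_0D^{2r-2}$ and $\Var g+\alpha_n\Var h\ge c_0(1+a)$ for $h\in\cH$.

\medskip
These follow from the assumptions of \cite[Theorem 2.3]{SCK}. No local bound on an envelope is needed. If $a\ge1$, the second part of (ND) follows from the first with $c_0/2$ in place of $c_0$, so the H\'ajek projection may be degenerate.

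\begin{theorem}\label{thm:main}
Assume {\rm(L)}, {\rm(VC)} and {\rm(ND)}. There is a constant $C$, depending only on $r$, for which the following hold.
\begin{enumerate}
\item[(a)] With probability at least $1-e^{-K}$, $\ \Delta^\#\le C(\varrho_1+\varrho_2)/c_0$.
\item[(b)] If $\alpha_n^\flat\ge0$ and $n_2(1+a)\ge K$, then with probability at least $1-e^{-K}$, $\ \Delta^\flat\le C\varrho_1/c_0$.
\end{enumerate}
Both conditions in {\rm(b)} hold if $N_2\ge(r^2\vee K)N/n$.
\end{theorem}
\begin{proof}
See Section \ref{sec:gauss}.
\end{proof}

\begin{theorem}\label{thm:lower}
There are constants $c_0$ and $C$, depending only on $r$, with the following property. Let $n,N,N_2,D$ and $K\ge\log n$ satisfy $n_0\wedge n_1\ge C$ and $n_2(1+a)\ge CK$. Then there is a model satisfying {\rm(L)}, {\rm(VC)} and {\rm(ND)} in which
\[
\Pro\big\{\Delta^\#\ge C^{-1}\min(1,\varrho_1+\varrho_2)\big\}\ge1/2 .
\]
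If $\alpha_n^\flat\ge0$, there is also such a model in which $\Pro\{\Delta^\flat\ge C^{-1}\min(1,\varrho_1)\}\ge1/2$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

\begin{remark}
An elementary calculation gives
\begin{equation}\label{eq:rho2}
\frac13\min\Big\{1,\frac K{n_2(1+a)}\Big\}\le\varrho_2\le\frac K{\sqrt{n_2}} .
\end{equation}
Hence the side conditions of Theorem \ref{thm:lower} hold whenever $\varrho_1+\varrho_2$ is below a small constant.
\end{remark}

\section{Stratified incomplete local simplex tests: statistical guarantees}\label{sec:sils}

Let $\cH$ consist of the kernels $h^{\rm id}_v$, or of the kernels $h_v^{\rm sg}$, as $v$ ranges over the query set. Take $D=b^{-d/2}$, so that $n_0=nb^d$, $n_1=Nb^{dr}$ and $n_2=N_2b^{d(r-1)}$. The window of $v$ is $v+[-b/2,b/2]^d$. In this section and the next, constants may also depend on $C_0$.

\subsection{Assumptions for concavity tests}
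\noindent(C1). $b\le1$, $0\le L\le C_0$, and $L$ vanishes outside $[-1/2,1/2]^d$. On every window, $V$ has a density bounded by $C_0$. For $h^{\rm id}$, $|Y|\le C_0$ whenever $V$ lies in a window.

\smallskip
\noindent(C2). (VC) holds with $K=C_0\log n$.

\smallskip
\noindent(C3). $\Var(P^{r-1}h_v)\ge1/C_0$ for every $v$.

\medskip
Condition (C2) holds for query sets of polynomial size. It also holds for the continuum of query points considered in \cite{SCK}; see Appendix E there. We impose no lower bound on $b$.

\subsection{Calibration error and size validity}

\begin{theorem}\label{thm:sils}
Assume {\rm(C1)--(C3)}. With probability at least $1-1/n$,
\[
\Delta^\#\le C\bigg\{\Big(\frac{\log^3n}{nb^d}\Big)^{1/2}+\Big(\frac{\log^3n}{Nb^{dr}}\Big)^{1/2}+\varrho_2\bigg\}.
\]
Under the conditions of Theorem \ref{thm:main}{\rm(b)}, the same bound without $\varrho_2$ holds for $\Delta^\flat$.
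\end{theorem}
\begin{proof}
By (C1), $P^{r-\ell}|h_v|\le Cb^{d/2-d\ell}$. So (L) holds after dividing all kernels by a constant, which does not change $\Delta^\#$ or $\Delta^\flat$. The kernel vanishes unless all covariates lie in one window, so Cauchy--Schwarz gives $g^2\le(C_0b^d)^{r-1}P^{r-1}h_v^2$. With (C3) and $(P^rh_v)^2\le Cb^d$, this yields $\Var h_v\ge cD^{2r-2}$ for small $b$. For $b$ bounded below, use $\Var h_v\ge\Var g$. Thus (ND) holds and Theorem \ref{thm:main} applies.
\end{proof}

The budgets recommended in \cite{SCK} are $N=N_2=nb^{-dr}$. For them the bound is $C(\log^3n/(nb^d))^{1/2}$.

\begin{corollary}[Size validity]
In the setting of Theorem \ref{thm:sils}, reject when $\sqrt n\sup_vU'(h_v)$ is at least the conditional $(1-\alpha)$-quantile of $\bM^\#$. For $h^{\rm sg}$, assume that $\varepsilon$ is symmetric given $V$. If $f$ is concave, the rejection probability is at most $\alpha+C(\varrho_1+\varrho_2)$. If $f$ is affine, it is within $C(\varrho_1+\varrho_2)$ of $\alpha$. Under the conditions of Theorem \ref{thm:main}{\rm(b)}, the same holds for $\bM^\flat$ without $\varrho_2$.
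\end{corollary}
\begin{proof}
Let $\varrho$ be the relevant rate. By Section \ref{sec:gauss}, the law of $\bM_n$ and, with probability at least $1-1/n$, the bootstrap law are within $C\varrho$ of one continuous law. The critical value then lies between the quantiles of that law at levels $1-\alpha\pm C\varrho$. Finally, $P^rh_v\le0$ for concave $f$, with equality for affine $f$.
\end{proof}

\begin{theorem}\label{thm:silslower}
Let $b^d\le n^{-1/2}$ and $K=\log n$. The conclusions of Theorem \ref{thm:lower} hold, under its side conditions, within the following class of SILS models: $f=0$, $V$ is uniform on $[0,1]^d$, $|\varepsilon|\le1$, the kernels are $h_v^{\rm id}$ with uniform $L$, the query set is finite with one point per stratum, and {\rm(C1)--(C3)} hold with $C_0$ depending only on $d$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

In this range of parameters, the bootstrap of \cite{SCK} is therefore consistent uniformly over (C1)--(C3) if and only if
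\[
nb^d/\log^3n\to\infty,\qquad Nb^{dr}/\log^3n\to\infty,\qquad\varrho_2\to0 .
\]
This is a worst-case statement. The noise in the lower bound is skewed and its conditional law depends on $n$. A particular model may have a smaller error.

\begin{remark}
Suppose that on the windows $f$ is bounded and $\E[\exp(|\varepsilon/C_0|^\theta)\mid V]\le2$. Truncate $\varepsilon$ there at $\tau=C_\theta(\log n)^{1/\theta}$. This changes the relevant observations with probability $O(n^{-9})$, and it changes $P^rh_v$ and $\Var g$ by $O(n^{-9})$. The truncated kernels divided by $C\tau$ satisfy (L) and (ND) with $c_0\asymp\tau^{-2}$. So Theorem \ref{thm:sils} extends to such noise, with probability $1-2/n$ and an extra factor $(\log n)^{2/\theta}$. We do not treat the general envelopes with finitely many moments in \cite[Section 6]{SCK}.
\end{remark}

\section{Stratified incomplete local simplex tests: computation}\label{sec:comp}

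Use one query point per stratum, as in the implementation of \cite{SCK}. The function $w$ has to be evaluated only on sampled tuples that lie inside a window. The expected number of evaluations is $O(Mn_1)$ for the statistic and $O(Mn_0n_2)$ for either bootstrap. With the recommended budgets of \cite{SCK}, the latter is $O(Mn^2)$.

Now choose
\[
N=nb^{-d(r-1)},\qquad N_2=(r^2\vee K)\,b^{-d(r-1)},
\]
which is admissible when $nb^d\ge C\log n$. Then $a=1$, so the variance of the statistic has the same order as for the complete $U$-statistic. By Theorem \ref{thm:sils}, the corrected bootstrap has error $O((\log^3n/(nb^d))^{1/2})$. With $M=O(b^{-d})$ query points, the whole test uses $O(n\log n)$ evaluations of $w$ on average.

The correction is needed for this. When $a=1$ and $n_2\ge1$, we have $\varrho_2\asymp K/n_2$. In the worst case, the uncorrected bootstrap thus has an error of constant order when $n_2\asymp\log n$. It needs $n_2\gtrsim(nb^d/\log n)^{1/2}$ to reach the accuracy above.

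\section{Gaussian approximation and bootstrap for stratified incomplete U-processes}\label{sec:gauss}

Assume (L), (VC) and (ND). Covering bounds extend from finitely supported measures to all probability measures \cite[Problem 2.5.1]{VW}. Hence there are a subfamily $\cH^\circ$ of size $p\le e^{CK}$ and a map $h\mapsto h^\circ\in\cH^\circ$ that preserves strata and satisfies
\[
P^r|h-h^\circ|\le n^{-r}D^{2r-1}.
\]
If $|\cH|\le e^K$, we take $\cH^\circ=\cH$. Regard $h$ and $g$ as vectors indexed by $\cH^\circ$. For a matrix $B$, let $[B]$ be $B$ with the entries linking different strata set to zero. This operation preserves $\preceq$. Put
\[
\gamma_A=\Cov(g),\qquad\gamma_B=[\Cov(h)],\qquad\gamma_C=[\Cov(h(X_1,\dots,X_r)-g(X_1))]=\gamma_B-[\gamma_A],
\]
and let $W_\vartheta\sim N(0,\,r^2\gamma_A+\alpha_n\gamma_B+r^2\vartheta\gamma_C)$.

\subsection{Gaussian approximation}
\begin{theorem}\label{thm:GA}
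$\dK(\bM_n,\max W_0)\le C\varrho_1/c_0$.
\end{theorem}

\subsection{Bootstrap validity}
With $I'=\binom{n-1}{r-1}$ and $\widehat N=\widehat N_{1,1}$, let
\[
\vartheta_n=\E\Big[\frac{I'-\widehat N}{\widehat N(I'-1)};\ \widehat N>0\Big]\le\E\frac2{\widehat N+1}\le\frac2{N_2}.
\]

\begin{theorem}\label{thm:boot}
There is a constant $C_2=C_2(r)$ such that, if $n_2(1+a)\ge C_2K$, then with probability at least $1-e^{-K}$ the conditional law of $\bM^\#$ is within $C\varrho_1/c_0$ of the law of $\max W_{\vartheta_n}$. Under the conditions of Theorem \ref{thm:main}{\rm(b)}, the same holds for $\bM^\flat$ and $\max W_0$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:C}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) is immediate. For (a), we may assume that $\varrho_2$ is small, so that $n_2(1+a)\ge C_2K$ by \eqref{eq:rho2}. Since $\gamma_C\preceq\gamma_B$, we can write
\[
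W_\vartheta=W'+\sqrt{\alpha_n+r^2\vartheta}\;W'',\qquad W''\sim N(0,\gamma_C),
\]
where $W'$ is independent of $W''$ and does not depend on $\vartheta$. The variances of $W''$ are at most $D^{2r-2}$. So with probability at least $1-e^{-K}$,
\[
\|W_{\vartheta_n}-W_0\|_\infty\lesssim\sqrt K\big(\sqrt{a+1/n_2}-\sqrt a\big).
\]
The variances of $W_0$ are at least $c_0(1+a)$. Nazarov's inequality, (F1) below, gives $\dK(\max W_{\vartheta_n},\max W_0)\lesssim\varrho_2/c_0+e^{-K}$, and $e^{-K}\le\varrho_1$.
\end{proof}

\appendix

\section{Gaussian vectors with a random covariance matrix}\label{app:A}

The notation of this appendix is local to it. The vector $G$ is standard Gaussian in $\R^p$ and independent of everything else. We use three known facts.

\smallskip
\noindent(F1) \cite{Naz}. If $W$ is Gaussian in $\R^p$, with any mean and with variances at least $\sigma^2$, then $\Pro(\max W\in I)\le C|I|\sqrt{\log(ep)}/\sigma$ for every interval $I$.

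\smallskip
\noindent(F2) \cite[Theorem 1.1]{HC}. Let $S$ be a sum of independent centered vectors in $\R^p$, each bounded by $\delta$ in $\|\cdot\|_\infty$, with $\Var S_j\ge\sigma^2$ for all $j$. Then $S$ and $N(0,\Cov S)$ differ by at most $C\delta\log^{3/2}(ep)/\sigma$ on rectangles. One summand may be an arbitrary centered Gaussian vector, since such a vector is a limit of sums of small bounded vectors.

\smallskip
\noindent(F3). Let $\zeta'$ be independent of $\xi$ and $\eta$, with $\Pro(|\zeta'|\le x)\ge3/4$. Then
\[
\dK(\xi,\eta)\le2\dK(\xi+\zeta',\eta+\zeta')+2\sup_t\Pro(t\le\eta\le t+2x).
\]
To see this standard inequality, evaluate the smoothed difference at distance $x$ from a point where $\dK(\xi,\eta)$ is nearly attained.

\begin{theorem}\label{thm:compare}
Let $X_1,\dots,X_n$ be independent. Let $\iota$ range over a family of subsets of $[n]$ of size at most $r$, and let $\Gamma_\iota=\Gamma_\iota(X_\iota)\succeq0$ be $p\times p$ matrices. Put $\Sigma=\sum_\iota\Gamma_\iota$ and $\bar\Sigma=\E\Sigma$. Let $K\ge\max\{2,\log(p+1),\log n\}$ and $\delta,\sigma>0$. There is $C_1=C_1(r)$ for which the following holds. Suppose that
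\[
\sum_\iota\big\|\max_j\Gamma_{\iota,jj}\big\|_\infty\le e^K\delta^2,\qquad\text{and}\qquad\max_{i,j}\sum_{\iota\ni i}\Gamma_{\iota,jj}\le\delta^2\ \text{ on }\cE,
\]
where $\cE$ is an event determined by the $X_i$ with $\Pro(\cE^c)\le e^{-C_1K}$.
\begin{enumerate}
\item[(a)] Let $\mu=\sum_i\mu_i(X_i)$, where $\E\mu_i=0$, $\|\mu_i\|_\infty\le\delta$ and $\Var\mu^{(j)}+\bar\Sigma_{jj}\ge\sigma^2$ for every coordinate $\mu^{(j)}$ of $\mu$. Then
\[
\dK\big(\max(\mu+\Sigma^{1/2}G),\ \max N(0,\Cov\mu+\bar\Sigma)\big)\lesssim\delta K^{3/2}/\sigma .
\]
\item[(b)] If $\Sigma_{jj}\wedge\bar\Sigma_{jj}\ge\sigma^2$ for all $j$ on $\cE$, then with probability at least $1-e^{-K}$,
\[
\dK\big(\max N(0,\Sigma),\ \max N(0,\bar\Sigma)\big)\lesssim\delta K^{3/2}/\sigma .
\]
\end{enumerate}
\end{theorem}

\subsection{Smoothing and two lemmas}
For $x\in\R^p$ put $x_0=0$ and $\pi_l(x)=e^{x_l}/\sum_{k=0}^pe^{x_k}$. For $1\le j\le p$ and $0\le k\le p$, let
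\[
\psi_{jk}=\pi_0\pi_j\pi_k,\qquad\phi_{jk}(x,\Sigma)=\E\psi_{jk}(x+\Sigma^{1/2}G),\qquad v_{jk}=\nabla\log\phi_{jk},\qquad B_{jk}=-\nabla^2\log\phi_{jk}.
\]
Each $\psi_{jk}$ is log-concave, so $B_{jk}\succeq0$ by Pr\'ekopa's theorem \cite{BL}. We have $\partial_j\pi_l=\pi_l(1_{j=l}-\pi_j)$. Hence the absolute values of all partial derivatives of $\psi_{jk}$ of order at most four sum to at most $C\psi_{jk}$. Also,
\begin{equation}\label{eq:pi0}
\partial_j\pi_0=-\sum_{l=0}^p\psi_{jl},\qquad\partial_j\partial_k\pi_0=2\psi_{jk}-1_{j=k}\sum_{l=0}^p\psi_{jl}.
\end{equation}

Fix $w\ge1$, let $\zeta$ have density $e^{-|t|/w}/(2w)$, and put $\Sm\varphi(x)=\E\varphi(x+\zeta\one)$. Integration by parts gives
\begin{equation}\label{eq:laplace}
|\partial_\one\Sm\varphi|\le\Sm|\varphi|/w .
\end{equation}
Define the following functions of $(x,\Sigma)$:
\begin{gather*}
F=\Sm\,\E\pi_0(\,\cdot+\Sigma^{1/2}G),\qquad f=-\partial_\one F=\Sm\sum_{j,k}\phi_{jk},\\
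Q=\Sm\sum_{j,k}\phi_{jk}(v_{jk}v_{jk}^\top+B_{jk})=2\,\Sm\sum_{j,k}\phi_{jk}v_{jk}v_{jk}^\top-\nabla^2f .
\end{gather*}
The entries of $Q$ and of $\nabla^2F$ have bounded absolute sum. Let $\lse(x)=\log\sum_{j\ge1}e^{x_j}$, which is within $K$ of $\max x$. The map $t\mapsto F(x-t\one,\Sigma)$ is the distribution function of $\lse(x+\Sigma^{1/2}G)+\zeta'$, where $\zeta'$ is $\zeta$ plus an independent logistic variable. By \eqref{eq:laplace},
\begin{equation}\label{eq:density}
f(x,\Sigma)\le(e/w)\{F(x-w\one,\Sigma)-F(x,\Sigma)\}.
\end{equation}
The constants in the next two lemmas do not depend on $w$.

\begin{lemma}\label{lem:stable}
Let $\|z\|_\infty\le r$, $\Gamma\succeq0$ and $\max_j\Gamma_{jj}\le r$. Along the path $(x+uz,\Sigma+u^2\Gamma)$, $0\le u\le1$,
\[
|\partial_u\phi_{jk}|\lesssim\phi_{jk},\qquad|\partial_uF|\lesssim f,\qquad\pm\partial_u\nabla^2F\preceq CQ,\qquad\pm\partial_uQ\preceq CQ .
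\]
Moreover, for every $\Gamma\succeq0$,
\begin{equation}\label{eq:CS}
\langle\Gamma,\nabla^2F\rangle^2\le\gamma(\Gamma)\,\langle\Gamma,Q\rangle,\qquad\text{where }\gamma(\Gamma)=\Sm\sum_{j,k}\phi_{jk}\Gamma_{jj}.
\end{equation}
\end{lemma}
\begin{proof}
On Gaussian averages, $\partial_u$ acts as $z\cdot\nabla+u\langle\Gamma,\nabla^2\rangle$. The derivative bounds for $\psi_{jk}$ therefore give $|\partial_u\phi_{jk}|+|\partial_u^2\phi_{jk}|\lesssim\phi_{jk}$. By \eqref{eq:pi0},
\[
\partial_uF=\Sm\sum_{j,k}c_{jk}\phi_{jk},
\]
with bounded coefficients $c_{jk}$ that do not depend on $x$. Fix $y\in\R^p$. Since $|\partial_y^2\phi_{jk}|\le\phi_{jk}\{(v_{jk}\cdot y)^2+y^\top B_{jk}y\}$, the bounds on $\partial_uF$ and $\partial_u\nabla^2F$ follow. Together with \eqref{eq:laplace}, the same identity gives $|\partial_u\partial_y^2f|\lesssim y^\top Qy$.

It remains to differentiate $\phi_{jk}(v_{jk}\cdot y)^2$. Let $V=-\log\psi_{jk}$, which is convex with $\|\nabla V\|_1\le6$. Consider
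\[
(x,u,g,g')\mapsto V(x+uz+\Sigma^{1/2}g+u\Gamma^{1/2}g')+\tfrac12|g|^2+\tfrac12|g'|^2 .
\]
Its second derivative in the direction $(\dot x,\dot u,\dot g,\dot g')$ is at least
\[
2\dot u\,\nabla V\cdot\Gamma^{1/2}\dot g'+|\dot g'|^2\ge-\dot u^2|\Gamma^{1/2}\nabla V|^2\ge-36r\dot u^2 .
\]
By Pr\'ekopa's theorem, $-\log\phi_{jk}+18ru^2$ is jointly convex in $(x,u)$. Its second derivative in $u$ is bounded. Positivity of its Hessian thus gives $|\partial_u(v_{jk}\cdot y)|^2\lesssim y^\top B_{jk}y$. Consequently
\[
|\partial_u\{\phi_{jk}(v_{jk}\cdot y)^2\}|\lesssim\phi_{jk}\{(v_{jk}\cdot y)^2+y^\top B_{jk}y\},
\]
which completes the bound on $\partial_uQ$.

Finally, $\langle\Gamma,\nabla^2F\rangle=-\Sm\sum_{j,k}\phi_{jk}(\Gamma v_{jk})_j$ and $(\Gamma v)_j^2\le\Gamma_{jj}\,v^\top\Gamma v$. Cauchy--Schwarz gives \eqref{eq:CS}.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\lambda_0=1-1/K$. If $\max_j\Sigma_{jj}\le e^K$, then
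\[
\langle\Sigma,Q(x,\Sigma)\rangle\lesssim Kf(x,\lambda_0^2\Sigma)+e^{-K}.
\]
\end{lemma}
\begin{proof}
It suffices to prove the bound before $\Sm$ is applied.

\emph{Step 1: dilations.} Let $0<\psi\le1$ be log-concave and $\phi(\lambda)=\E\psi(\lambda G)$. Let $\nu_\lambda$ be the law of $G$ tilted by $\psi(\lambda G)$, with mean $m_\lambda$ and covariance $C_\lambda$. By the Brascamp--Lieb inequality \cite{BL}, $\nu_\lambda$ has Poincar\'e constant at most $1$, so $C_\lambda\preceq I$. Its relative entropy with respect to the law of $G$ lies between $|m_\lambda|^2/2$ and $\log(1/\phi)$. Thus
\[
\lambda\phi'/\phi=|m_\lambda|^2-\tr(I-C_\lambda)\le2\log(1/\phi),
\]
so $\lambda^2\log(1/\phi)$ is nondecreasing. Since $\lambda_0^{-2}\le1+8/K$, we obtain
\begin{equation}\label{eq:dilate}
\phi(1)\ge e^{-7K}\quad\Longrightarrow\quad\phi(1)\lesssim\phi(\lambda)\lesssim\phi(\lambda_0)\ \text{ and }\ |m_\lambda|^2\lesssim K\quad\text{for }\lambda_0\le\lambda\le1 .
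\end{equation}

\emph{Step 2: one pair $(j,k)$.} Pairs with $\phi_{jk}<e^{-4K}$ contribute at most $Ce^{2K}e^{-4K}e^K$ in total. Fix any other pair. Regard $\psi=\psi_{jk}$, $V=-\log\psi$ and $\pi_l$ as functions of $z$ through $x+\Sigma^{1/2}z$. Then
\[
\langle\Sigma,v_{jk}v_{jk}^\top\rangle=|m_1|^2\lesssim K,\qquad
T:=\langle\Sigma,B_{jk}\rangle=\tr(I-C_1)=\E_{\nu_1}[(z-m_1)\cdot\nabla V],
\]
where the last equality is integration by parts.

Put $s_l=-\E_{\nu_1}\log\pi_l\ge0$ and $\bar V=\E_{\nu_1}V$. Relative entropy is nonnegative, so $\bar V\le\log(1/\phi(1))\le4K$. Let $y=x+\Sigma^{1/2}z$ and $y_0=0$. Then $V=3\log\sum_le^{y_l}-y_0-y_j-y_k$, and $y_l-\E_{\nu_1}y_l$ differs from $\log\pi_l+s_l$ by a term that does not depend on $l$. Hence
\begin{equation}\label{eq:euler}
(z-m_1)\cdot\nabla V(z)=3\sum_{l=0}^p\pi_l(\log\pi_l+s_l)+V-\bar V .
\end{equation}
Let $\phi_l(\lambda)=\E(\psi\pi_l)(\lambda G)$. If $\phi_l(1)<e^{-7K}$, then $\E_{\nu_1}\pi_l\le e^{-3K}$. For such $l$, Cauchy--Schwarz and the Poincar\'e inequality give
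\[
\E_{\nu_1}[\pi_l(\log\pi_l+s_l)]\le e^{-3K/2}\cdot2e^{K/2}.
\]
For the other $l$, apply \eqref{eq:dilate} to $\psi\pi_l$. Averaging \eqref{eq:euler} under $\nu_1$, we get
\begin{equation}\label{eq:T}
\phi(1)\,T\lesssim\phi(1)+\sum_ls_l\phi_l(\lambda)\qquad\text{for }\lambda_0\le\lambda\le1 .
\end{equation}

On the other hand, $\E(\psi\nabla V)(\lambda G)=-\phi(\lambda)m_\lambda/\lambda$. Using \eqref{eq:euler} and $\sum_l\pi_l\log\pi_l\ge-K$,
\begin{align*}
-\lambda\phi'(\lambda)&=\E[\psi(\lambda G)\,(\lambda G-m_1)\cdot\nabla V(\lambda G)]-\phi(\lambda)\,m_1\cdot m_\lambda/\lambda\\
&\ge3\sum_ls_l\phi_l(\lambda)-CK\phi(\lambda).
\end{align*}
Insert this in \eqref{eq:T} and integrate over $[\lambda_0,1]$, an interval of length $1/K$. By \eqref{eq:dilate}, $\phi(1)T\lesssim K\phi(\lambda_0)$. Summing over the pairs finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}
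Rescale so that $\delta=1$, and put $f_*=\sqrt K/\sigma$. Since $\sigma^2\le2e^K$, we have $f_*\ge e^{-K/2}$. The hypotheses also give $\sum_{\iota\ni i}\E\Gamma_{\iota,jj}\le2$. Take $w=C'K$ with $C'\ge1$ chosen in Step 2. In case (b), set $\mu=0$.

Fix $t$ and let $\Sigma_s=(1-s)\bar\Sigma+s\Sigma$ and $F_s=F(\mu-t\one,\Sigma_s)$. Evaluate $f$, $Q$, $\gamma$ and $H=\nabla^2F$ at the same point. We use a weight $\Omega$. In case (a), $\Omega=1$. In case (b),
\[
\Omega=\omega'(\pm(F_s-F_0)),\qquad\omega(z)=(1+e^{\kappa K-z/f_*})^{-1},
\]
for a constant $\kappa$ chosen in Step 3. Note that $\omega'\le\omega/f_*$ and $|\omega''|\le\omega'/f_*$. In case (b), \eqref{eq:density} and (F1) show that on $\cE$ we have $f\lesssim f_*$, both at $\Sigma_s$ and at $\lambda_0^2\Sigma_s$.

\medskip
\noindent\underline{Step 1: resampling.} We claim that
\begin{equation}\label{eq:key}
|\E[\Omega\,\partial_sF_s]|\lesssim\E\big[\Omega\{Kf(\mu-t\one,\lambda_0^2\Sigma_s)+e^{-K}\};\cE\big]+e^{(2-C_1)K}.
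\end{equation}
A superscript $\iota$ indicates that $X_\iota$ has been replaced by an independent copy. By exchangeability,
\begin{equation}\label{eq:swap}
2\,\E[\Omega\,\partial_sF_s]=\sum_\iota\E\langle\Gamma_\iota,\Omega H-\Omega^\iota H^\iota\rangle .
\end{equation}
The complements of the events $\cE\cap\cE^\iota$ contribute $O(e^{(2-C_1)K})$ in total, here and below.

On $\cE\cap\cE^\iota$, delete from $\mu$ and $\Sigma_s$ all terms that involve $X_\iota$. Both configurations are reached from the resulting point by paths as in Lemma \ref{lem:stable}. Hence
\[
\phi_{jk}^\iota\asymp\phi_{jk},\qquad cQ\preceq Q^\iota\preceq CQ,\qquad\pm(H-H^\iota)\preceq CQ,\qquad\Omega^\iota\asymp\Omega .
\]
Put $q_\iota=\langle\Gamma_\iota,Q\rangle$. Then $|\Omega^\iota\langle\Gamma_\iota,H-H^\iota\rangle|\lesssim\Omega q_\iota$.

In case (b) we must also bound $(\Omega-\Omega^\iota)\langle\Gamma_\iota,H\rangle$. Let $\bar q_\iota=\sum_{\iota'\cap\iota\ne\emptyset}q_{\iota'}$. By \eqref{eq:CS} along the two paths, $|F_s-F_s^\iota|^2\lesssim f_*(\bar q_\iota+\bar q_\iota^{\,\iota})$. Applying \eqref{eq:CS} once more,
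\[
|(\Omega-\Omega^\iota)\langle\Gamma_\iota,H\rangle|\lesssim\frac\Omega{f_*}\sqrt{f_*(\bar q_\iota+\bar q_\iota^{\,\iota})\,\gamma(\Gamma_\iota)\,q_\iota}
\le\Omega q_\iota+\frac\Omega{f_*}\gamma(\Gamma_\iota)(\bar q_\iota+\bar q_\iota^{\,\iota}).
\]
On $\cE$,
\[
\sum_\iota\gamma(\Gamma_\iota)\bar q_\iota=\sum_{\iota'}q_{\iota'}\sum_{\iota\cap\iota'\ne\emptyset}\gamma(\Gamma_\iota)\le rf\langle\Sigma,Q\rangle .
\]
For the term with $\bar q_\iota^{\,\iota}$, exchange $X_\iota$ with its copy, use $\phi^\iota_{jk}\lesssim\phi_{jk}$ and $\Omega^\iota\lesssim\Omega$, and integrate out the copy. This bounds its expectation by $Cf_*^{-1}\E[\Omega\gamma(\E\Gamma_\iota)\bar q_\iota;\cE]$, which is summed in the same way.

In both cases, then, \eqref{eq:swap} is at most $C\E[\Omega\langle\Sigma,Q\rangle;\cE]$ in absolute value, up to the stated remainder. The same exchange gives
\[
\E[\Omega q_\iota;\cE\cap\cE^\iota]\lesssim\E[\Omega\langle\E\Gamma_\iota,Q\rangle;\cE].
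\]
So $\Sigma$ may be replaced by $\bar\Sigma$ in this bound, and therefore by $\Sigma_s$. Lemma \ref{lem:trace} now gives \eqref{eq:key}. In case (a) the constant does not depend on $w$.

\medskip
\noindent\underline{Step 2: proof of (a).} For $\lambda\in[1/4,1]$, let
\[
u_{s,\lambda}(t)=\E F(\mu-t\one,\lambda^2\Sigma_s),\qquad e(\lambda)=\sup_{s,t}|u_{s,\lambda}(t)-u_{0,\lambda}(t)|.
\]
By (F1) and (F2), the variable $\max(\mu+\lambda\bar\Sigma^{1/2}G)$ falls in any interval of length $K$ with probability $O(Kf_*)$. Hence $u_{0,\lambda}(t+w)-u_{0,\lambda}(t)\lesssim wf_*$. Apply \eqref{eq:key} to the matrices $\lambda^2\Gamma_\iota$ and use \eqref{eq:density}. For $\lambda\lambda_0\ge1/4$ this gives
\[
e(\lambda)\le CKf_*+(CK/w)\,e(\lambda\lambda_0).
\]
Choose $C'$ so that $CK/w\le1/3$, and iterate $\lfloor K\rfloor$ times. This is allowed because $\lambda_0^K\ge1/4$. We get $e(1)\lesssim Kf_*$. Remove the noise $\zeta'$ by (F3) and replace $\lse$ by $\max$; both steps cost $O(Kf_*)$. A last application of (F2) proves (a).

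\medskip
\noindent\underline{Step 3: proof of (b).} Here $F_0$ is deterministic. Let $y(s)=\E\,\omega(\pm(F_s-F_0))$. By \eqref{eq:key},
\[
|y'(s)|\le CKy(s)+Ce^{(2-C_1)K},\qquad y(0)\le e^{-\kappa K}.
\]
For large $\kappa$ and $C_1$, Gronwall's inequality gives $y(1)\le e^{-4K}$. Thus
\[
\Pro(|F_1-F_0|\ge\kappa Kf_*)\le4e^{-4K}.
\]
Take a union bound over $\lceil e^K\rceil$ equally spaced quantiles of the distribution function $t\mapsto F(-t\one,\bar\Sigma)$. By monotonicity, $\sup_t|F_1-F_0|\lesssim Kf_*$ with probability at least $1-e^{-K}$. Conclude by (F1) and (F3). \qed

\section{Maximal inequalities}\label{app:B}

In Appendices \ref{app:B} and \ref{app:C} we assume (L), (VC), (ND) and $\varrho_1\le cc_0$, since otherwise there is nothing to prove. In particular, $n_0\wedge n_1\ge CK^3$.

A bound holds \emph{with high probability} (w.h.p.) if it fails with probability at most $e^{-\kappa K}$. Here $\kappa$ is as large a fixed constant as we need, and the other constants may depend on it. This notion is preserved by unions of $e^{CK}$ events. Any bound on an $L^K$ norm holds w.h.p., by Markov's inequality.

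Put $\beta=D^{-2}$. Call a symmetric kernel $k$ of order $s\le r$ \emph{local} if $\|P^{s-\ell}|k|\|_\infty\le\beta^{s-\ell}$ for $0\le\ell\le s$. The kernels $\tilde h/(2D^{2r-1})$ and $\tilde g/(2D)$ are local, and so are their squares.

\begin{lemma}\label{lem:single}
Let $\mu(h)=rn^{-1/2}\sum_i\tilde g(X_i)$ and $R_k=U^{(k)}h-g(X_k)$. For each $h\in\cH$, w.h.p.,
\begin{gather*}
|\mu(h)|\lesssim\sqrt K,\qquad|\sqrt n\,U_n\tilde h-\mu(h)|\lesssim\frac K{\sqrt{n_0}},\qquad\frac1n\sum_kR_k^2\lesssim\frac K{n_0},\\
D^{2-2r}|U_n\tilde h^2-\Var h|+\Big|\frac1n\sum_i\tilde g(X_i)^2-\Var g\Big|\lesssim\sqrt{K/n_0}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\varphi$ be a bounded canonical kernel of order $\ell$, not necessarily symmetric. Adamczak's inequality \cite[Theorem 6]{Ad} and decoupling \cite[Theorem 3.1.1]{dG} give
\begin{equation}\label{eq:adam}
\Big\|\sum_{i_1,\dots,i_\ell\ \rm distinct}\varphi(X_{i_1},\dots,X_{i_\ell})\Big\|_{K}\lesssim\sum_{I\subset[\ell]}K^{\ell-|I|/2}n^{|I|/2}\|\E_I\varphi^2\|_\infty^{1/2}.
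\end{equation}
Here $\E_I$ integrates the arguments in $I$, and we have bounded each partition norm in \cite{Ad} by the $L^2$ norm.

Let $k$ be local of order $s$, and let $\varphi$ be any bounded linear combination of the functions $P^{s-|J|}k(x_J)$, $J\subset[\ell]$. Since
\[
\E_I\{P^{s-|J|}k(x_J)\}^2\le\beta^{2(s-|J|)+|J\cap I|}\le\beta^{2(s-\ell)+|I|},
\]
the term $I$ in \eqref{eq:adam} is at most $C\beta^{s-\ell}K^{\ell-|I|/2}n_0^{|I|/2}$. Hence the $\ell$th term in the Hoeffding decomposition of $U_nk$ is $O(\beta^s(K/n_0)^{\ell/2})$ w.h.p. This proves every claim except the one on $R_k$.

For that claim, expand each $R_k$ by the Hoeffding decomposition of $h(X_k,\cdot)$. Let $\xi_k'=\xi_k1\{\xi_k^2\le CK\}$. Then $\sum_k\xi_k'R_k$ is a combination of canonical $U$-statistics of orders $2,\dots,r$ in the pairs $(X_i,\xi_i)$. Their kernels are $\xi_1'\varphi$, with $\varphi$ as above. The factor $\xi_1'$ multiplies the terms of \eqref{eq:adam} with $1\notin I$ by $C\sqrt K$. Those terms are smaller than the leading one by a factor $\sqrt{K/n_0}$, and $K\le\sqrt{n_0}$. Therefore, w.h.p.,
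\[
\Big|n^{-1/2}\sum_k\xi_kR_k\Big|\lesssim K/\sqrt{n_0}.
\]
Given the data, the left side exceeds $(Kn^{-1}\sum_kR_k^2)^{1/2}$ with probability at least $e^{-2K}$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:uniform}
W.h.p., $\ \sup_h\max_kU^{(k)}|h|\lesssim D$ and $\ \sup_hU_n|h-h^\circ|\lesssim DK/n$.
\end{lemma}
\begin{proof}
Consider a class of nonnegative local kernels $k$ of order $s$ with $P^sk\le\eta$. Assume that its uniform $L^2$ entropy at radius $n^{-j}$ is $O(jK)$ for $j\ge1$. We show that
\begin{equation}\label{eq:unif}
\|\sup_kU_nk\|_K\lesssim\eta+\beta^{s-1}K/n .
\end{equation}
The first claim then follows by applying \eqref{eq:unif} to $|h(X_k,\cdot)|/D^{2r-1}$ with $\eta=\beta^{r-1}$. The second follows by applying it to $|h-h^\circ|/(2D^{2r-1})$ with $\eta=n^{-r}$.

By averaging over permutations and Jensen's inequality, we may replace $U_nk$ by the $s$-sample average over $s$ disjoint blocks of size $\lfloor n/r\rfloor$. Let $Z$ be the corresponding norm. Let $Y_k(x)$ be the average of $k(x,\cdot)$ over blocks $2,\dots,s$, and let $Z'=\|\max_i\sup_kY_k(X_i)\|_K$, where $i$ runs over block 1.

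Symmetrize in block 1. Given the data, the class has a net of size $e^{CK}$ that is accurate to $n^{-r}$ at every sample tuple. Hoeffding's inequality on this net and Cauchy--Schwarz give
\[
Z\le\|\sup_kPY_k\|_K+C\sqrt{ZZ'K/n}+Cn^{-r},
\]
and hence $Z\lesssim\|\sup_kPY_k\|_K+Z'K/n+n^{-r}$.

For $s=1$ this proves \eqref{eq:unif}, because $Z'\le1$. For $s>1$ we use induction. The kernels $k(x,\cdot)$ are local of order $s-1$, so $Z'\lesssim n^{1/K}\beta^{s-1}\lesssim\beta^{s-1}$. The kernels $Pk/\beta$ are also local of order $s-1$, and have mean at most $\eta/\beta$. They inherit the entropy bound by Jensen's inequality and $\beta\ge1/n$. Thus $\|\sup_kPY_k\|_K\lesssim\eta+\beta^{s-1}K/n$.
\end{proof}

\section{Proofs regarding stratified incomplete U-processes}\label{app:C}

Put
\[
\delta=(1+a)/\sqrt{n_0},\qquad\sigma^2=c_0(1+a),\qquad\text{so that}\quad\delta K^{3/2}/\sigma\le\varrho_1/c_0 .
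\]
Call an error \emph{negligible} if it is $O(\delta K)$ w.h.p. By (F1), a negligible error changes the distance to the maximum of $p$ Gaussian variables with variances at least $c\sigma^2$ by $O(\varrho_1/c_0)$. By Markov's inequality, the same is true conditionally on $\cD$, outside an event of probability $e^{-3K}$. A family of $e^{CK}$ conditionally centered Gaussian errors with variances $O(K\delta^2)$ is negligible.

We apply Theorem \ref{thm:compare} with constant multiples of $K$, $\delta$ and $\sigma$. Its first hypothesis always holds, because the number of terms and their sizes are polynomial in $n$, and $\delta^2\ge1/n$.

Bernstein's inequality gives $|\widehat N_m/N-1|\lesssim\sqrt{K/N}$ w.h.p. For the bootstraps, note that $1+a\le(1+r)D^{2r-2}$, so $N_2\ge n_2(1+a)/(1+r)$. Hence $\widehat N_{k,m}\lesssim N_2$ w.h.p. For $\bU^\#$ we also have $\widehat N_{k,m}\ge N_2/2$ w.h.p., if $C_2$ is large. With the sampling plans of the relevant stratum, write
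\[
B(h)=N^{-1}\sum_\iota Z_\iota^{(m)}h(X_\iota),\qquad A_k(h)=N_2^{-1}\sum_{\iota\ni k}Z_\iota^{(k,m)}h(X_\iota).
\]

\subsection{Discretization}
We show that replacing $\cH$ by $\cH^\circ$ is negligible for $\bU'$, $\bU^\#$ and $\bU^\flat$.

Given the data, (VC) splits $\cH$ into $e^{CK}$ parts such that, on each part, the stratum and $h^\circ$ are constant and every $h(X_\iota)$ varies by at most $n^{-10r}$. The variation of the three processes within a part is negligible. So we may use union bounds as if $|\cH|\le e^{CK}$.

Let $e=h-h^\circ$. Bernstein's inequality for nonnegative sums and Lemma \ref{lem:uniform} give, w.h.p.,
\begin{align}
\sqrt n\,B(|e|)&\lesssim\sqrt n\,\{DK/n+KD^{2r-1}/N\}=K\delta,\notag\\
\max_kA_k(|h|)&\lesssim D(1+K/n_2)\lesssim\sqrt n\,\delta,\label{eq:Ak}\\
n^{-1/2}\sum_kA_k(|e|)&\lesssim K(1+1/n_2)/\sqrt{n_0}\lesssim K\delta .\notag
\end{align}
The last two lines are needed only for the bootstraps, and use $n_2(1+a)\gtrsim K$. The first line and $\sqrt nP^r|e|\le\delta$ show that $\bU'(e)$ is negligible. The conditional variances of $\bU^\#(e)$ and $\bU^\flat(e)$ are at most a constant times
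\[
n^{-1}\sum_kA_k(|e|)^2+B(|e|)^2+\alpha_nD^{2r-1}B(|e|)\lesssim K\delta^2 .
\]
So these errors are negligible too. From now on, all vectors are indexed by $\cH^\circ$.

\subsection{Proof of Theorem \ref{thm:GA}}
Let $\mu$ be as in Lemma \ref{lem:single}. For $h\in\cH_m$,
\[
\bU'(h)=\frac N{\widehat N_m}\{\sqrt n\,U_n\tilde h+S(h)\},\qquad S(h)=\frac{\sqrt n}N\sum_\iota(Z^{(m)}_\iota-p_n)\tilde h(X_\iota).
\]
Given the data, $S$ is a sum of independent vectors bounded by $2a/\sqrt{n_0}$. Its conditional covariance is
\[
\Sigma=(1-p_n)\,\alpha_n\,[U_n(\tilde h\tilde h^\top)].
\]
By Lemma \ref{lem:single}, $c_0a/4\le\Sigma_{jj}\lesssim a$ w.h.p. That lemma and Bernstein's inequality give
\begin{equation}\label{eq:size}
\|\sqrt n\,U_n\tilde h+S\|_\infty\lesssim\sqrt{K(1+a)}\qquad\text{w.h.p.}
\end{equation}
Since $N\ge n_1$ and $(1+a)/n_1\le\delta^2$, the difference $\bU'-\mu-S$ is negligible.

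Apply (F2) conditionally on the data. It replaces $S$ by $\Sigma^{1/2}G$ at a cost $O(K^{3/2}/\sqrt{c_0n_1})$. Next apply Theorem \ref{thm:compare}(a). The summands of $\mu$ are $O(n_0^{-1/2})$. By Lemma \ref{lem:uniform}, the terms of $\Sigma_{jj}$ that involve a given $X_i$ sum to at most
\begin{equation}\label{eq:degree}
\alpha_n(r/n)\,U^{(i)}\tilde h^2\lesssim D^{2r}/N=1/n_1\le\delta^2\qquad\text{w.h.p.}
\end{equation}
We arrive at the Gaussian vector with covariance $r^2\gamma_A+(1-p_n)\alpha_n\gamma_B$. The missing part $p_n\alpha_n\gamma_B$ has diagonal entries $O(n_0^{1-r})=O(\delta^2)$, and so is negligible. \qed

\subsection{Proof of Theorem \ref{thm:boot}}
Let $u_k=U^{(k)}\tilde h$. We treat the two bootstraps together.
\begin{itemize}
\item For $\bU^\#$, set $\alpha'=\alpha_n$, $\vartheta=\vartheta_n$ and $Y_k=\bG^{(k)}(\tilde h)$. In the coordinates where $\widehat N_{k,m}=0$, set $Y_k=u_k$ instead.
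\item For $\bU^\flat$, set $\alpha'=\alpha_n^\flat$, $\vartheta=0$ and $Y_k=A_k(\tilde h)$.
\end{itemize}
Given the data, the $Y_k$ are independent with means $u_k$. By \eqref{eq:Ak}, $\|Y_k\|_\infty\lesssim\sqrt n\,\delta$ w.h.p. They are always polynomially bounded in $n$. So truncating them at $C\sqrt n\,\delta$ changes their first two conditional moments by less than any fixed power of $1/n$, w.h.p.

\medskip
\noindent\underline{Step 1: removing the estimated centerings.} Let
\[
\mathbb W(h)=\frac r{\sqrt n}\sum_k\xi_kY_k(h)+\sqrt{\alpha'/N}\sum_\iota\xi^{(m)}_\iota Z_\iota^{(m)}\tilde h(X_\iota).
\]
W.h.p., its difference from the bootstrap process has conditional variance at most a constant times
\[
\Big(n^{-1}\sum_kY_k(h)\Big)^2+\{U'(h)-P^rh\}^2+(K/N)\,\alpha_nB(\tilde h^2).
\]
Each term is $O(K\delta^2)$ w.h.p. For the first, use Hoeffding's inequality for the truncated $Y_k$, whose means average to $U_n\tilde h=O(\sqrt{K/n})$. For the second, use \eqref{eq:size}. For the third, Bernstein's inequality gives $\alpha_nB(\tilde h^2)\lesssim a$, and $a/N\le\delta^2$. The difference is therefore negligible.

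\medskip
\noindent\underline{Step 2: averaging over the sampling plans.} Let $\widehat\Sigma$ be the covariance of $\mathbb W$ given $\cD$. Given the data, it is a sum of independent positive semidefinite matrices, one for each $k$ and one for each $\iota$. Their diagonal entries are $O(\delta^2)$ w.h.p. The conditional mean of $\widehat\Sigma$ is
\[
\Sigma_1=\frac{r^2}n\sum_ku_ku_k^\top+\frac{r^2\vartheta}n\sum_k\big[U^{(k)}(\tilde h-u_k)(\tilde h-u_k)^\top\big]+\alpha_n[U_n(\tilde h\tilde h^\top)].
\]
For $\bU^\#$, this follows by conditioning on $\widehat N_{k,m}$ and using the variance formula for sampling without replacement. For $\bU^\flat$, the conditional covariance of $Y_k$ is $(1-q_n)N_2^{-1}[U^{(k)}(\tilde h\tilde h^\top)]$. These matrices restore exactly the weight $\alpha_n-\alpha_n^\flat$.

By Lemma \ref{lem:single}, the diagonal of $\Sigma_1$ is at least $\sigma^2/2$ w.h.p. Chernoff's bound for the truncated terms then shows that the diagonal of $\widehat\Sigma$ is at least $\sigma^2/8$ w.h.p., because $\sigma^2/\delta^2=c_0K^3/\varrho_1^2$. Apply Theorem \ref{thm:compare}(b) conditionally on the data. It replaces $\widehat\Sigma$ by $\Sigma_1$ at a cost $O(\varrho_1/c_0)$.

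\medskip
\noindent\underline{Step 3: averaging over the data.} Let $\Sigma_2$ be $\Sigma_1$ with each $u_k$ replaced by $\tilde g(X_k)$. Build Gaussian vectors with these two covariances from the same multipliers. Their difference has variances $O(n^{-1}\sum_kR_k^2)=O(K\delta^2)$ by Lemma \ref{lem:single}, and is negligible.

The matrix $\Sigma_2$ is a sum of positive semidefinite terms, each depending on one observation or on one $r$-tuple. Its mean is $r^2\gamma_A+r^2\vartheta\gamma_C+\alpha_n\gamma_B$, and its diagonal is at least $\sigma^2/2$ w.h.p. As in \eqref{eq:degree}, the diagonal terms involving a given $X_i$ sum w.h.p.\ to at most
\[
C\Big(\frac1{n_0}+\frac1{n_0n_2}+\frac1{n_1}\Big)\lesssim\delta^2 .
\]
A second application of Theorem \ref{thm:compare}(b) completes the proof. \qed

\section{Proofs of the lower bounds}\label{app:D}

\subsection{The models}
Let $V$ be uniform on $[0,1]^d$. Let $\cW$ be a subcube of volume $D^{-2}$, and let $R\subset\cW$ have relative volume $\eta$. If $V\in R$, the noise $\varepsilon$ equals $2/3$ with probability $1/3$ and $-1/3$ otherwise. If $V\notin R$, it equals $\pm\sqrt2/3$ with equal probabilities. We use kernels of the form
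\[
h=D^{2r-1}1\{V_1,\dots,V_r\in\cW\}\sum_{i=1}^r\omega_i\varepsilon_i ,
\]
where the weights $\omega_i\in[-1,1]$ depend on the covariates.

\emph{Model I} (Theorem \ref{thm:lower}). Take $d=1$, $\omega_i=1/r$ and $R=\cW$. To obtain $p$ copies of $h$, use $p$ independent coordinates of a product space.

\emph{Model II} (Theorem \ref{thm:silslower}). Take $\sum_i\omega_i\varepsilon_i=w$, so that $h$ is the kernel \eqref{eq:kernel} with $f=0$ and uniform $L$. Let $R$ be the simplex cut off at one corner of $\cW$ by a level set of the sum of the coordinates, with $\eta$ a small constant. To obtain $p\le n^{1/10}$ copies, use $p$ disjoint windows, each with its own corner. This model has two properties.
\begin{enumerate}
\item[(P1)] If $V_i\in R$ and $\omega_i<0$, then another member of the tuple lies in $R$.
\item[(P2)] There are $r-1$ disjoint subcubes of $\cW\setminus R$, of relative volume at least $c$, such that $\omega_i\ge c$ whenever $V_i\in R$ and the other members lie one in each subcube. Here $c$ does not depend on $\eta$.
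\end{enumerate}
Property (P1) holds because $\omega_i<0$ makes $V_i$ a convex combination of the other covariates. For (P2), place $d$ subcubes near the vertices adjacent to the corner. Place the last one near the centroid of these vertices and the corner.

In both models $P^rh=0$, and $\E[\omega_1\mid V_1,\ \text{all }V_i\in\cW]\ge c$ on $R$. Hence $\Var g\asymp1$ and $\Var h\asymp D^{2r-2}$. Our families have at most $e^K$ members, so all the required conditions hold.

\subsection{The term $\varrho_1$}
Let $n_*=n_0\wedge n_1$ and, for a small constant $c_1$,
\[
u=\min\{K/10,\ c_1n_*^{1/3}\},\qquad\varrho=(u^3/n_*)^{1/2}\asymp\min(1,\varrho_1).
\]
The side conditions make $u$ large. They also make $e^{-6u}$ an arbitrarily small multiple of $\varrho$, because either $\varrho$ is a constant or $\varrho\ge n^{-1/2}\ge e^{-5u}$.

For a single kernel, write
\[
S=\bU'(h)=\sum_ib_i\varepsilon_i,\qquad b_i=\sqrt nD^{2r-1}\widehat N_1^{-1}(d_i^+-d_i^-).
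\]
Here $d_i^\pm$ sums the positive or negative parts of the weights of observation $i$ over the sampled tuples inside $\cW$. Let $d_i$ be the number of those tuples that contain $i$.

\medskip
\noindent\underline{Step 1: a good event.} There is an event $\mathcal G$, determined by the covariates and the sampling plan, with $\Pro(\mathcal G^c)\le e^{-7u}$. On it, $N/2\le\widehat N_1\le2N$ and
\begin{gather}
\sum_{V_i\in R}d_i^+\ge c\eta n_1,\qquad\#\{i:V_i\in R,\ d_i>0\}\le C\eta n_*,\label{eq:G1}\\
\sum_id_i^2\le Cn_1^2/n_*,\qquad\sum_{V_i\in R}(d_i^-)^3\le C\eta^2n_1^3/n_*^2,\label{eq:G2}
\end{gather}
with $c$ and $C$ independent of $\eta$.

To prove this, condition on covariates for which the counts in $\cW$, $R$ and the subcubes are within a factor 2 of their means. Then \eqref{eq:G1} follows from (P2) and Chernoff's bound.

For \eqref{eq:G2}, note that $d_i$ is binomial with mean $O(1/a)$. By (P1), for $V_i\in R$, $d_i^-$ is at most the number $d_i'$ of sampled tuples in $\cW$ that contain $i$ and another point of $R$. This number is binomial with mean $O(\eta/a)$. So the bounds \eqref{eq:G2} hold in expectation for $d$ and $d'$.

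We now use Talagrand's inequality \cite{KR}. For a sum $T$ of independent centered vectors of norm at most $B$ with weak variance $v$, it gives
\[
\|T\|\le2\E\|T\|+C(\sqrt{vx}+Bx)\quad\text{with probability at least }1-e^{-x}.
\]
Apply it to $d$ in $\ell_2$ and to $d'$ in $\ell_3$, with $B\le r$, $v\lesssim1/a$ and $x=8u$. The deviations are $O(u+1/a)$. This is at most $\eta n_1/n_*^{2/3}$ if $c_1$ is small and $n_*$ is large, which proves \eqref{eq:G2}.

\medskip
\noindent\underline{Step 2: asymmetry of the Laplace transform.} For the skewed noise, let $\Lambda(x)=\log\E e^{x\varepsilon}-\log\E e^{-x\varepsilon}$. Then
\[
\Lambda'(x)=\frac{4(\cosh x-1)}{3(4\cosh x+5)}.
\]
So $\Lambda$ is odd and increasing, and it is convex on $[0,\infty)$. Moreover, $\Lambda(x)\lesssim x^3$ for $x\ge0$ and $\Lambda(x)\gtrsim x^3$ on $[0,1]$. Also,
\[
\Lambda(x-y)\ge\Lambda(x/2)-2\Lambda(y)\qquad\text{for }x,y\ge0 .
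\]
Take $\lambda=c_2(un_*/n_0)^{1/2}$ with $c_2$ small. On $\mathcal G$, Jensen's inequality with \eqref{eq:G1}, together with \eqref{eq:G2}, gives
\[
\sum_{V_i\in R}\Lambda(\lambda b_i)\ge c_2^3(c\eta-C\eta^2)\varrho\gtrsim\varrho,\qquad\lambda^2\sum_ib_i^2\le Cc_2^2u .
\]
In Model II this fixes the choice of $\eta$. In Model I the negative term is absent.

Let $S'=S1_{\mathcal G}$, which has mean zero, so that $\E e^{-\lambda S'}\ge1$. The first bound above, and the second combined with Hoeffding's lemma, give
\begin{equation}\label{eq:mgf}
\E e^{\lambda S'}\ge(1+c\varrho)\,\E e^{-\lambda S'},\qquad\E e^{8\lambda S'}\le e^u .
\end{equation}

\medskip
\noindent\underline{Step 3: replication.} Let $F_\pm$ be the distribution functions of $\pm S$, and let $\bar F_\pm=1-F_\pm$. Put
\[
\epsilon=\max_{p\le e^u}\sup_t|F_+(t)^p-F_-(t)^p|.
\]
We show that $\epsilon\gtrsim\varrho$, and may assume $\epsilon\le1/4$. For each $t$, choose $p=\max\{1,\lfloor\frac12\min(1/\bar F_-(t),e^u)\rfloor\}$. If $p>1$, then $F_\pm(t)^p\ge1/4$. In all cases, the mean value theorem gives
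\[
|\bar F_+(t)-\bar F_-(t)|\le C\epsilon\{\bar F_-(t)+e^{-u}\}.
\]
The same holds for $\pm S'$ up to an error $Ce^{-7u}$. Integrate against $\lambda e^{\lambda t}\,dt$ over $t\le u/\lambda$. The range $t>u/\lambda$ contributes at most $e^{-7u}\E e^{8\lambda S'}\le e^{-6u}$ to $\E e^{\lambda S'}$. Hence
\[
\E e^{\lambda S'}\le(1+C\epsilon+Ce^{-6u})\,\E e^{-\lambda S'}.
\]
Comparison with \eqref{eq:mgf} gives $\epsilon\gtrsim\varrho$.

Take $p$ attaining $\epsilon$, and let $\cH$ consist of $p$ copies of $h$, each in its own stratum. In Model I the $p$ statistics are independent. In Model II they are independent given the window counts. The law of these counts is within $2pb^d\le2n^{-2/5}$ in total variation of a product of binomial laws, as both are close to a product of Poisson laws. This error is $o(\varrho)$, because $n_0\le n^{1/2}$.

In both models, therefore, the laws of $\bM_n$ for $\cH$ and for $-\cH$ are at distance at least $c\varrho$. The family $-\cH$ corresponds to reversing the sign of the noise. The multipliers are symmetric, so for every $\cD$ the two families have the same bootstrap law. For one of them, $\Delta^\#\ge c\varrho/2$ with probability at least $1/2$. The same argument applies to $\Delta^\flat$.

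\subsection{The term $\varrho_2$}
It remains to treat the case $\varrho_1\le c\min(1,\varrho_2)$ with $c$ small. Then $q_n\le1/2$, since otherwise $n_2\gtrsim n_0$ and \eqref{eq:rho2} gives $\varrho_2\lesssim\varrho_1$. As $N_2$ is large, it follows that $\vartheta_n\gtrsim1/N_2$.

Take $p=\lfloor e^{K/10}\rfloor$ copies of $h$, and repeat each in $p$ different strata. In Model II, the repeated query points can be made distinct by shifts of size $n^{-10}$. These change no kernel value on the sample with probability $1-O(n^{-8})$.

Let $A_j\sim N(0,r^2\Var g)$ and $B_{jl}\sim N(0,1)$ be independent, for $j,l\in[p]$, and put
\[
\Xi_\tau=\max_j\big(A_j+\tau\max_lB_{jl}\big).
\]
By Theorems \ref{thm:GA} and \ref{thm:boot}, with probability at least $1/2$,
\[
\Delta^\#\ge\dK(\Xi_\tau,\Xi_{\tau'})-C\varrho_1,\qquad\tau^2=\alpha_n\Var h,\quad\tau'^2=\tau^2+r^2\vartheta_n(\Var h-\Var g).
\]
Here $\tau^2\asymp a$. Since $\Var h\ge r\Var g$, we also have $\tau'-\tau\gtrsim\sqrt{a+1/n_2}-\sqrt a$.

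With probability at least $1-e^{-K}$, every $\max_lB_{jl}$ exceeds $\sqrt{\log p}$. On that event,
\[
\Xi_{\tau'}\ge\Xi_\tau+x,\qquad x=(\tau'-\tau)\sqrt{\log p}.
\]
Each $A_j+\tau\max_lB_{jl}$ is a $C\sqrt{1+a}$-Lipschitz function of a standard Gaussian vector. By Gaussian isoperimetry, it has the law of $\varphi(\xi)$, where $\xi$ is standard normal and $\varphi$ is nondecreasing with the same Lipschitz constant. So $\Xi_\tau$ has the law of $\varphi(\max_{j\le p}\xi_j)$. With probability at least $1/2$, it lies in a fixed interval of length $C\sqrt{(1+a)/\log p}$. Hence
\[
\dK(\Xi_\tau,\Xi_{\tau'})\ge\sup_t\Pro(t-x<\Xi_\tau\le t)-e^{-K}\ge c'\min(1,\varrho_2)-e^{-K}.
\]
Since $e^{-K}\le\varrho_1\le c\min(1,\varrho_2)$, this proves Theorems \ref{thm:lower} and \ref{thm:silslower}. \qed

\end{document}
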